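\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bO}{\mathbb O}
\newcommand{\mS}{\mathcal S}
\newcommand{\mO}{\mathcal O}
\newcommand{\mf}{\mathfrak}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[The Fourier transform for $E_7$]{A short proof of the Fourier transform formula for the minimal representation of $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be the split adjoint group of type $E_7$ over a $p$-adic field $F$, and let $\Pi$ be its minimal representation. Computations of theta lifts for dual pairs in $H$ rely on explicit realizations of $\Pi$, and two of these are in common use. The Heisenberg model of Kazhdan and Savin \cite{KaS} is adapted to the Heisenberg parabolic subgroup. The Schr\"odinger model of Savin \cite{Sa,SW} is adapted to the parabolic subgroup $Q=MN$ with abelian unipotent radical. Its space is $L^2(\Omega,\eta)$, where $\Omega$ is the cone of rank one elements in the exceptional Jordan algebra. The action of $Q$ on this space is elementary, so the problem is to find the action of an involution $s$ that takes $Q$ to the opposite parabolic subgroup.

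For the Weil representation, the corresponding operator is the classical Fourier transform. For orthogonal groups it was computed by Kobayashi and Mano \cite{KM} over $\mathbb R$ and by Gurevich and Kazhdan \cite{GK} over non-archimedean fields; see \cite{Sl} for a version for $\mathcal D$-modules. For $E_7$, Gan and Gurevich \cite[Theorem 7.1]{GG} proved that
\begin{equation}\label{intro:formula}
\Pi(s)f(c)=\int_{F^\times}\left(\int_\Omega f(c')\,\psi(r\la c,c'\ra)\,\eta(c')\right)\psi(r^{-1})\,|r|^3\,d^\times r
\end{equation}
for every locally constant function $f$ of compact support on $\Omega$.

Their proof, which is the only earlier one known to us, factors $s$ as a product $s_1s_2s_3$ of commuting reflections and imports the action of the factors from the Heisenberg model. The resulting iterated integral is split in two by a formula comparing integrals over a hyperboloid and over a cone. One part is evaluated by an identity in the octonions. The other is determined up to a scalar by Weissman's results \cite{We} on degenerate principal series of $E_6$, and a test function fixes the scalar. The convergence of \eqref{intro:formula} is deduced from the formula for the spherical vector.

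Our purpose is to give a direct proof that needs only the factorization $s=s_1s_2s_3$ from this list. It takes place in the Schr\"odinger model, and it proves \eqref{intro:formula} for all smooth vectors $f$, whether or not their support is compact (Theorem \ref{main}). Put $I(f)=\int_\Omega f\,\eta$, and let $n_1(r),n_2(r),n_3(r)$ be the root subgroups of $N$ attached to the three reflections. There are two steps.
\begin{enumerate}
\item The functional $I$ is invariant under the opposite root subgroups. This comes from the uniqueness of Haar measure. An identity of $2\times 2$ matrices then describes the effect of $s$ on the function
$$(r_1,r_2,r_3)\mapsto I\bigl(\Pi(n_1(r_1)n_2(r_2)n_3(r_3))f\bigr).$$
\item The value of $f$ at a base point of $\Omega$ can be read off from this function, by stationary phase in $r_2,r_3$ and Fourier inversion in $r_1$.
\end{enumerate}
No unknown constant appears at any stage.

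The formula \eqref{intro:formula}, the coordinates on $\Omega$ and the normalizations below are taken from \cite{GG}. The idea behind step (1) is also an old one. That step says that the Fourier transform of the measure $f\eta$ lies in a degenerate principal series. Savin's construction of the model uses this relation in the other direction (see the account in \cite[\S 2]{GK}), and for real orthogonal groups it is the subject of \cite{KO}. Our proof of step (1) is an elementary form of the Fourier--Jacobi method of \cite{We}. The last line of the proof of Theorem \ref{main} is the classical computation of a Bessel function for $SL_2$, as in \cite[Chapter 2]{GGP}. What we add is the observation that step (2) converts the principal series relation into \eqref{intro:formula}.

The paper is arranged as follows. Section \ref{sec:preparation} fixes notation, and Section \ref{sec:minimal} recalls the Schr\"odinger model. Step (1) is carried out in Section \ref{sec:I}. In Section \ref{sec:Phi} we show that the integral \eqref{intro:formula} converges. Section \ref{sec:main} contains step (2) and the proof of the theorem.

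\section{Preparation}\label{sec:preparation}

We collect here the standard facts about the Jordan algebra and the group. A reference for them is \cite[\S\S 2, 4]{KoS}.

\subsection{The field and the octonions}
Let $\mO$ be the ring of integers of $F$, let $\mf p$ be its maximal ideal, and put $q=\#\,\mO/\mf p$. Fix an additive character $\psi$ of conductor $\mO$. The measure $dr$ on $F$ gives $\mO$ volume $1$, and $d^\times r=dr/|r|$. We write $\mS_c(X)$ for the space of locally constant functions of compact support on $X$.

Let $\bO$ be the octonion algebra over $F$. Its norm $\Nm$ is a split quadratic form of dimension $8$. For $z=(x,y)\in\bO^2$ put
$$\Nm(z)=\Nm(x)+\Nm(y),$$
and let $dz$ be the measure on $\bO^2$ that is self-dual for $\psi$ and the bilinear form $\Nm(z+z')-\Nm(z)-\Nm(z')$. Thus in suitable linear coordinates
\begin{equation}\label{split}
z=(\xi,\zeta)\in F^8\times F^8,\qquad \Nm(z)=\xi\cdot\zeta,\qquad dz=d\xi\,d\zeta .
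\end{equation}

\subsection{The Albert algebra}
Let $J=H_3(\bO)$ be the Jordan algebra of Hermitian $3\times3$ matrices, with the pairing $\la X,Y\ra=\Tr(X\circ Y)$. Let $\Omega\subset J$ be the set of elements of rank one. The set $\Omega\cup\{0\}$ is closed in $J$.

For $a\in F^\times$ and $z=(x,y)\in\bO^2$, exactly one element of $\Omega$ has first row $(a,x,y)$. We call it $c(a,z)$. Its diagonal entries are
\begin{equation}\label{diagonal}
a,\qquad \Nm(x)/a,\qquad \Nm(y)/a .
\end{equation}
This identifies $F^\times\times\bO^2$ with the open set $\Omega^0=\{c\in\Omega: c_{11}\neq0\}$. Our base point is $c_0=c(1,0)$.

\subsection{The group $H$ and the element $s$}
Let $Q=MN$ be the parabolic subgroup of $H$ with Levi factor of type $E_6$, and write $\mf h=\bar{\mf n}\oplus\mf m\oplus\mf n$ for the Lie algebra of $H$. The subalgebras $\mf n$ and $\bar{\mf n}$ are abelian. In Bourbaki's numbering, the roots
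$$\beta_1=(2234321),\qquad\beta_2=(0112221),\qquad\beta_3=(0000001)$$
occur in $\mf n$ and are strongly orthogonal. Choose $\mf{sl}_2$-triples $(e_i,h_i,\bar e_i)$ for them. The associated homomorphisms $\varphi_i:SL_2(F)\to H$ commute with one another. Put
\begin{align*}
n_i(r)&=\varphi_i\begin{pmatrix}1&r\\0&1\end{pmatrix},&
\bar n_i(r)&=\varphi_i\begin{pmatrix}1&0\\r&1\end{pmatrix},\\
t_i(r)&=\varphi_i\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},&
s_i&=\varphi_i\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
Matrix multiplication gives, for $r\neq 0$,
\begin{equation}\label{bruhat}
n_i(r)\,s_i=\bar n_i(r^{-1})\,t_i(-r)\,n_i(-r^{-1}).
\end{equation}
The element $s=s_1s_2s_3$ is an involution. It normalizes $M$ and interchanges $\mf n$ and $\bar{\mf n}$. We write $m^s=sms$.

Let $\bar e=\bar e_1+\bar e_2+\bar e_3$. The product $X\circ Y=\frac12[X,[\bar e,Y]]$ makes $\mf n$ a Jordan algebra isomorphic to $J$. We fix an isomorphism under which $e_1,e_2,e_3$ are the diagonal idempotents, and write $n(X)=\exp X\in N$ for $X\in J$. In particular $n_1(r)=n(rc_0)$.

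We also identify $\bar{\mf n}$ with $J$, by means of the map
$$-\Ad(s):\mf n\to\bar{\mf n},\qquad X\mapsto-\tfrac12[\bar e,[\bar e,X]],$$
which takes $e_i$ to $\bar e_i$. Then $\la\cdot,\cdot\ra$ is the pairing of $\mf n$ with $\bar{\mf n}$ given by the Killing form $\kappa$, normalized by $\kappa(e_i,\bar e_i)=1$. The operator $\ad h_i$ multiplies the $(j,k)$ entry of an element of $\bar{\mf n}$ by $-\delta_{ij}-\delta_{ik}$. We regard $\Omega$ as a subset of $\bar{\mf n}$.

\subsection{The Levi subgroup}
We denote by $m\cdot X$ the adjoint action of $M$ on $\bar{\mf n}=J$. This action is transitive on $\Omega$. By the choice of our identifications,
\begin{equation}\label{conj}
n(m^{-1}\cdot X)=(m^s)^{-1}\,n(X)\,m^s,\qquad m\in M,\ X\in J.
\end{equation}
The weight $\mu=\beta_1+\beta_2+\beta_3=2\omega_7$ is a character of $M$. We put $\chi=|\mu|^2$, so that
$$\chi(t_i(r))=|r|^4,\qquad \chi(m^s)=\chi(m)^{-1}.$$

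Let $W\subset\bar{\mf n}$ be the $(-1)$-eigenspace of $\ad h_1$. The $(1,2)$ and $(1,3)$ entries identify $W$ with $\bO^2$. For $u\in W$ the bracket $[e_1,u]\in\mf m$ has weight $1$ for $\ad h_1$, so it is nilpotent. We put
$$v(u)=\exp\,[e_1,u]\in M .$$
Being unipotent, $v(u)$ lies in the kernel of $\chi$.

\begin{Lem}\label{translations}
\begin{enumerate}
\item One has $v(u)^{-1}\cdot c(a,z)=c(a,z+au)$.
\item The elements $\bar n_3(r)$ and $t_3(r)$ normalize the set $\{v(u):u\in W\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The components of $c(a,z)$ of weights $-2$ and $-1$ for $\ad h_1$ are $a\bar e_1$ and $z$. Bracketing with $[e_1,u]$ raises weights by $1$, and $[[e_1,u],\bar e_1]=[h_1,u]=-u$ because $\bar{\mf n}$ is abelian. So the corresponding components of $v(u)^{-1}\cdot c(a,z)$ are $a\bar e_1$ and $z+au$. This proves (1).

The element $\bar n_3(r)$ fixes both $e_1$ and $u$, while $t_3(r)$ fixes $e_1$ and preserves $W$. This proves (2).
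\end{proof}

\subsection{Measures}
Up to a scalar, $\Omega$ has a unique $[M,M]$-invariant measure $\eta$. It satisfies
\begin{equation}\label{eta:equiv}
\int_\Omega f(m^{-1}\cdot c)\,\eta(c)=\chi(m)^{-2}\int_\Omega f(c)\,\eta(c),\qquad m\in M.
\end{equation}
The hypersurface $\Omega\setminus\Omega^0$ has measure zero. The central element of $M$ that acts on $\mf n$ by the scalar $r$ has $\mu=r^3$, so $\eta$ is homogeneous of degree $12$. By Lemma \ref{translations}(1), $\eta$ is invariant under translations of $z$. These two properties determine $\eta$ on $\Omega^0$ up to a scalar, and we normalize it by
\begin{equation}\label{eta:coord}
\eta=|a|^{-4}\,d^\times a\,dz=|a|^{-5}\,da\,dz .
\end{equation}

\section{The Schr\"odinger model}\label{sec:minimal}

The following theorem describes the model in which \eqref{intro:formula} is stated. It is the only result of representation theory that we use.

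\begin{Thm}[\cite{Sa,SW}; see also {\cite[\S 3]{GS}}]\label{model}
The unitary minimal representation $\Pi$ of $H$ has a realization on $L^2(\Omega,\eta)$ in which
\begin{equation}\label{action}
\begin{aligned}
\Pi(n(X))f(c)&=\psi(\la X,c\ra)\,f(c), && X\in J,\\
\Pi(m)f(c)&=\chi(m)\,f(m^{-1}\cdot c), && m\in M.
\end{aligned}
\end{equation}
The space $\mS(\Omega)$ of smooth vectors contains $\mS_c(\Omega)$. Its elements are locally constant functions whose support is bounded in $J$.
\end{Thm}

From now on we write $gf$ for $\Pi(g)f$. Note that $n_i(r)$ acts as multiplication by $\psi(rc_{ii})$.

For $f\in\mS(\Omega)$ and $a\in F^\times$, define a function on $\bO^2$ by $f_a(z)=f(c(a,z))$. For an integer $k$, put
$$P_{a,k}f=\int_{\mf p^{-k}}\psi(-ar)\;n_1(r)f\;dr .$$
The integrand is locally constant, so this integral is a finite sum and commutes with every linear functional on $\mS(\Omega)$.

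\begin{Lem}\label{slice}
Let $f\in\mS(\Omega)$ and $a\in F^\times$.
\begin{enumerate}
\item The function $f$ is integrable.
\item The function $f_a$ belongs to $\mS_c(\bO^2)$. For all large $k$, the function $P_{a,k}f$ is supported on $\Omega^0$ and
$$P_{a,k}f\,(c(a',z))=q^k\,\mathbf 1_{a+\mf p^k}(a')\,f_a(z).$$
\end{enumerate}
\end{Lem}

\begin{proof}
The intersection of $\Omega$ with a lattice in $J$ is a union of dilates of one compact set. By the homogeneity of $\eta$, their measures form a convergent geometric series. Hence $f$ is a square integrable function whose support has finite measure, which gives (1).

By \eqref{action}, $P_{a,k}$ is multiplication by $q^k\mathbf 1_{a+\mf p^k}(c_{11})$. The set $\{c\in\Omega:|c_{11}|=|a|\}$ is closed in $J$, so the restriction of $f$ to it has compact support. This restriction is also locally constant. Hence $f_a\in\mS_c(\bO^2)$, and $f_{a'}=f_a$ for all $a'$ close to $a$. This gives (2).
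\end{proof}

\section{The integral over the cone}\label{sec:I}

By Lemma \ref{slice}(1) we may define a functional on $\mS(\Omega)$ by
$$I(f)=\int_\Omega f(c)\,\eta(c).$$
Equations \eqref{eta:equiv} and \eqref{action} give
\begin{equation}\label{I:M}
I(mf)=\chi(m)^{-1}I(f),\qquad m\in M.
\end{equation}

\begin{Prop}\label{invariance}
For $f\in\mS(\Omega)$, $r\in F$ and $i=1,2,3$ one has $I(\bar n_i(r)f)=I(f)$.
\end{Prop}

\begin{proof}
Fix $a\in F^\times$. Let $L_a$ be the space of linear functionals $\ell$ on $\mS(\Omega)$ such that, for all $f$, $r$ and $u$,
$$\ell(n_1(r)f)=\psi(ar)\,\ell(f),\qquad \ell(v(u)f)=\ell(f).$$
By Lemma \ref{translations}(1), $v(u)$ acts on $f_a$ as translation by $au$. So $L_a$ contains the nonzero functional
$$I_a(f)=\int_{\bO^2}f_a(z)\,dz .$$

We claim that $I_a$ spans $L_a$. If $\ell\in L_a$, then $\ell(P_{a,k}f)=q^k\ell(f)$, so by Lemma \ref{slice}(2) we have $\ell(f)=0$ whenever $f_a=0$. The map $f\mapsto f_a$ is onto $\mS_c(\bO^2)$, since $\mS_c(\Omega^0)\subset\mS(\Omega)$. Thus $\ell$ comes from a translation invariant functional on $\mS_c(\bO^2)$, and every such functional is a multiple of the Haar integral. The claim follows.

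Let $B$ be the group generated by the elements $\bar n_3(r)$ and $t_3(r)$. It commutes with every $n_1(r)$, and it normalizes $\{v(u)\}$ by Lemma \ref{translations}(2). Therefore $B$ acts on the line $L_a$, necessarily by a character. Each $\bar n_3(r)$ is a commutator in $B$, and so $I_a(\bar n_3(r)f)=I_a(f)$. By Fubini's theorem and \eqref{eta:coord},
$$I(f)=\int_{F^\times}I_a(f)\,|a|^{-5}\,da .$$
This proves the proposition for $i=3$.

For $r\ne0$, both $r\bar e_i$ and $\bar e_3$ lie in the $M$-orbit $\Omega$. Hence $\bar n_i(r)$ is conjugate under $M$ to $\bar n_3(1)$, and the general case follows from \eqref{I:M}.
\end{proof}

Applying $I$ to the relation \eqref{bruhat}, and using Proposition \ref{invariance} and \eqref{I:M}, we obtain the following.

\begin{Cor}\label{inversion}
For $f\in\mS(\Omega)$, $r\in F^\times$ and $i=1,2,3$ one has
$$I\bigl(n_i(r)s_if\bigr)=|r|^{-4}\,I\bigl(n_i(-r^{-1})f\bigr).$$
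\end{Cor}

\section{The operator $\Phi$}\label{sec:Phi}

For $f\in\mS(\Omega)$ and $X\in J$, put
$$\hat f(X)=I(n(X)f)=\int_\Omega f(c')\,\psi(\la X,c'\ra)\,\eta(c').$$

\begin{Def}
For $f\in\mS(\Omega)$ and $c\in\Omega$, let
\begin{equation}\label{Phi:def}
\Phi(f)(c)=\int_{F^\times}\hat f(rc)\,\psi(r^{-1})\,|r|^3\,d^\times r .
\end{equation}
\end{Def}

This is the right-hand side of \eqref{intro:formula}.

\begin{Prop}\label{convergence}
The integral \eqref{Phi:def} converges absolutely, and for $m\in M$
\begin{equation}\label{Phi:equiv}
\Phi(f)(m^{-1}\cdot c_0)=\chi(m)^{-1}\,\Phi(m^sf)(c_0).
\end{equation}
\end{Prop}

\begin{proof}
Clearly $|\hat f(rc_0)|\le\|f\|_{L^1}$. Corollary \ref{inversion}, applied to $s_1^{-1}f$, shows also that
$$|\hat f(rc_0)|=|r|^{-4}\,\bigl|I\bigl(n_1(-r^{-1})s_1^{-1}f\bigr)\bigr|\le|r|^{-4}\,\|s_1^{-1}f\|_{L^1}.$$
These two bounds give absolute convergence at $c=c_0$. By \eqref{conj} and \eqref{I:M},
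$$\hat f(m^{-1}\cdot X)=I\bigl((m^s)^{-1}n(X)\,m^sf\bigr)=\chi(m)^{-1}\,\widehat{m^sf}(X).$$
This gives absolute convergence at every point $m^{-1}\cdot c_0$ of $\Omega$, together with \eqref{Phi:equiv}.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{Thm}\label{main}
The equality $\Pi(s)f=\Phi(f)$ holds for all $f\in\mS(\Omega)$, and in particular for all $f\in\mS_c(\Omega)$.
\end{Thm}

We deduce the theorem from the next proposition, and prove the proposition afterwards.

\begin{Prop}\label{value}
Let $f\in\mS(\Omega)$. There is a constant $C$ such that, for all integers $k\ge C$ and all $b\in F$ with $|b|\ge C$,
$$f(c_0)=|b|^8\int_{\mf p^{-k}}\psi(-r)\;I\bigl(n_1(r)n_2(b)n_3(b)f\bigr)\,dr .$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{action} we have $(sf)(m^{-1}\cdot c_0)=\chi(m)^{-1}(s\,m^sf)(c_0)$ for $m\in M$. In view of \eqref{Phi:equiv} and the transitivity of $M$ on $\Omega$, it suffices to show that $(sf)(c_0)=\Phi(f)(c_0)$ for all $f\in\mS(\Omega)$.

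Since $f$ is a smooth vector, $n_2(-b^{-1})$ and $n_3(-b^{-1})$ fix $f$ when $|b|$ is large. The three copies of $SL_2$ commute, so for such $b$ and all $r\neq 0$, three applications of Corollary \ref{inversion} give
\begin{align*}
|b|^8\,I\bigl(n_1(r)n_2(b)n_3(b)\,sf\bigr)
&=|r|^{-4}\,I\bigl(n_1(-r^{-1})n_2(-b^{-1})n_3(-b^{-1})f\bigr)\\
&=|r|^{-4}\,\hat f(-r^{-1}c_0).
\end{align*}
Now apply Proposition \ref{value} to $sf$, and substitute $r\mapsto-r^{-1}$. For all large $k$ we get
\begin{align*}
(sf)(c_0)&=\int_{\mf p^{-k}}\psi(-r)\,|r|^{-4}\,\hat f(-r^{-1}c_0)\,dr\\
&=\int_{|r|\ge q^{-k}}\hat f(rc_0)\,\psi(r^{-1})\,|r|^3\,d^\times r .
\end{align*}
By Proposition \ref{convergence}, the last integral tends to $\Phi(f)(c_0)$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{value}]
We first recall the stationary phase formula for a split form, a special case of a formula of Weil \cite{Weil}. If $g\in\mS_c(\bO^2)$, then
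\begin{equation}\label{phase}
\int_{\bO^2}g(z)\,\psi(t\Nm(z))\,dz=|t|^{-8}g(0)\qquad\text{for $|t|$ large.}
\end{equation}
To see this, use the coordinates \eqref{split} and put $\tilde g(\xi,w)=\int_{F^8} g(\xi,\zeta)\psi(w\cdot\zeta)\,d\zeta$. The left-hand side of \eqref{phase} is
$$\int_{F^8}\tilde g(\xi,t\xi)\,d\xi=|t|^{-8}\int_{F^8}\tilde g(t^{-1}w,w)\,dw .$$
The function $\tilde g$ is locally constant of compact support. So for $|t|$ large we have $\tilde g(t^{-1}w,w)=\tilde g(0,w)$ for all $w$, and \eqref{phase} follows by Fourier inversion.

The integral in the proposition equals $I(n_2(b)n_3(b)P_{1,k}f)$. By \eqref{diagonal}, the element $n_2(b)n_3(b)$ multiplies the value of a function at $c(a,z)$ by $\psi(b\Nm(z)/a)$. For large $k$, Lemma \ref{slice}(2) and \eqref{eta:coord} therefore give
$$I\bigl(n_2(b)n_3(b)P_{1,k}f\bigr)=q^k\int_{1+\mf p^k}\int_{\bO^2}f_1(z)\,\psi\bigl(b\Nm(z)/a\bigr)\,dz\,da .$$
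Here $|b/a|=|b|$. By \eqref{phase}, the inner integral equals $|b|^{-8}f_1(0)=|b|^{-8}f(c_0)$ once $|b|$ exceeds a bound depending only on $f_1$. Since $1+\mf p^k$ has volume $q^{-k}$, the proposition follows.
\end{proof}

\begin{thebibliography}{GGP}

\bibitem[GG]{GG} W.~T. Gan and N. Gurevich, \emph{Fourier transform and the minimal representation of $E_7$}, arXiv preprint, July 2025.

\bibitem[GS]{GS} W.~T. Gan and G. Savin, \emph{An exceptional Siegel--Weil formula and poles of the Spin $L$-function of $PGSp_6$}, Compos. Math. \textbf{156} (2020); arXiv:1904.06000.

\bibitem[GGP]{GGP} I.~M. Gelfand, M.~I. Graev and I.~I. Pyatetskii-Shapiro, \emph{Representation theory and automorphic functions}, Saunders, 1969.

\bibitem[GK]{GK} N. Gurevich and D. Kazhdan, \emph{Fourier transform on a cone and the minimal representation of even orthogonal group}, arXiv:2304.13993.

\bibitem[KaS]{KaS} D. Kazhdan and G. Savin, \emph{The smallest representation of simply laced groups}, in: Festschrift in honor of I.~I. Piatetski-Shapiro, Part I, Israel Math. Conf. Proc. \textbf{2} (1990), 209--223.

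\bibitem[KM]{KM} T. Kobayashi and G. Mano, \emph{The Schr\"odinger model for the minimal representation of the indefinite orthogonal group $O(p,q)$}, Mem. Amer. Math. Soc. \textbf{213} (2011), no.~1000.

\bibitem[KO]{KO} T. Kobayashi and B. {\O}rsted, \emph{Analysis on the minimal representation of $O(p,q)$, III}, Adv. Math. \textbf{180} (2003), 551--595.

\bibitem[KoS]{KoS} T. Kobayashi and G. Savin, \emph{Global uniqueness of small representations}, Math. Z. \textbf{281} (2015), 215--239; arXiv:1412.8019.

\bibitem[Sa]{Sa} G. Savin, \emph{Dual pair $G_J\times PGL_2$; $G_J$ is the automorphism group of the Jordan algebra $J$}, Invent. Math. \textbf{118} (1994), 141--160.

\bibitem[SW]{SW} G. Savin and M. Woodbury, \emph{Structure of internal modules and a formula for the spherical vector of minimal representations}, J. Algebra \textbf{312} (2007), 755--772.

\bibitem[Sl]{Sl} A. Slipper, \emph{Geometrization of the Schr\"odinger model for the minimal representation of an even orthogonal group: the de Rham setting}, arXiv:2604.11023.

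\bibitem[Weil]{Weil} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem[We]{We} M.~H. Weissman, \emph{The Fourier--Jacobi map and small representations}, Represent. Theory \textbf{7} (2003), 275--299.

\end{thebibliography}

\end{document}
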